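\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\m}{\mathbb{M}}
\newcommand{\md}{\mathbb{M}^{[d]}}
\newcommand{\pd}{\mathbb{P}^d}
\newcommand{\gdel}{G_\delta}
\newcommand{\La}{\Lambda}
\newcommand{\Il}{\mathcal{I}_\Lambda}
\newcommand{\Vl}{V_\Lambda}
\newcommand{\Ml}{\mathbb{M}_\Lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gv}{\mathfrak{V}}
\newcommand{\ga}{\mathfrak{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Free Pick interpolation by compression}
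\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
\label{seca}

A polynomial in $d$ non-commuting variables can be evaluated on $d$-tuples of
matrices of every size, and the resulting function respects direct sums and
changes of basis. Free function theory, which goes back to Taylor \cite{tay73}
and is treated systematically by Kaliuzhnyi-Verbovetskyi and Vinnikov
\cite{kvv14}, studies all functions with these two properties. Agler and
McCarthy \cite{ampick} solved the Pick interpolation problem in this setting.
This note gives a proof of their theorem that needs only linear algebra and
Tychonoff's theorem.

We keep their notation. Thus $\m_n$ is the algebra of complex $n$-by-$n$
matrices, with the operator norm, $\md = \bigcup_{n \geq 1} \m_n^d$, and $\pd$ is
the unital algebra of free polynomials in $d$ variables. A function on a subset
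of $\md$ is {\em graded} if it sends points of $\m_n^d$ into $\m_n$.

\begin{defin}
\label{defa1}
A graded function $\phi$ on $D \subseteq \md$ is an {\em nc-function} if
\[
\phi(x \oplus y) = \phi(x) \oplus \phi(y)
\qquad \text{and} \qquad
\phi(s^{-1} x s) = s^{-1} \phi(x) s
\]
whenever $s$ is an invertible matrix of the same size as $x$, and all the points
at which $\phi$ is evaluated belong to $D$.
\end{defin}

Each square matrix $\delta$ with entries in $\pd$ determines a
{\em basic free open set}
\[
\gdel = \{ x \in \md : \| \delta(x) \| < 1 \} .
\]
A direct sum belongs to $\gdel$ exactly when all of its summands do.

\begin{defin}
\label{defa2}
A function $\phi$ on $\gdel$ is {\em free holomorphic} if each point of $\gdel$
lies in a basic free open set $G_\gamma \subseteq \gdel$ on which $\phi$ is a
bounded nc-function. The bounded free holomorphic functions, with the supremum
norm, form the space $H^\infty(\gdel)$. Its closed unit ball is
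$H_1^\infty(\gdel)$.
\end{defin}

The Pick problem asks for a function in $H_1^\infty(\gdel)$ with prescribed
values at finitely many points. Taking direct sums reduces it to a problem at a
single point $\La$. Three objects are attached to this point:
\begin{align*}
\Il &= \{ q \in \pd : q(\La) = 0 \}, \\
\Vl &= \{ x \in \md : q(x) = 0 \text{ for all } q \in \Il \}, \\
\Ml &= \{ p(\La) : p \in \pd \}.
\end{align*}

\begin{theorem}[Agler and McCarthy {\cite[Thm.~1.3]{ampick}}]
\label{thmpick}
Suppose that $\La \in \gdel \cap \m_n^d$ and $W \in \m_n$. Some
$\phi \in H_1^\infty(\gdel)$ satisfies $\phi(\La) = W$ if and only if both of the
following hold.

(i) $W = p_0(\La)$ for some $p_0 \in \pd$.

(ii) $\| p_0(x) \| \leq 1$ for every $x \in \Vl \cap \gdel$.
\end{theorem}

By the definition of $\Vl$, condition (ii) does not depend on the choice of $p_0$.

In \cite{ampick}, necessity comes from a polynomial approximation theorem proved
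in \cite{amfree}. Sufficiency is obtained by showing that a cone of weighted sums
of squares is closed, separating it by a functional, building a Hilbert space
from a perturbation of that functional, and converting the resulting sum of
squares into a transfer function by a lurking isometry. Ball, Marx and Vinnikov
\cite{bmv18} prove a more general theorem, also by cone separation and a lurking
isometry. On the row ball, a reproducing kernel is available and leads to other
approaches; see Salomon, Shalit and Shamovich \cite{sss18}, Augat, Jury and
Pascoe \cite{ajp20}, and Barik and Panja \cite{bp26}. For commuting variables,
Mittal and Paulsen \cite{mp10} replace cone separation by the
Blecher--Ruan--Sinclair theorem.

The proof in Section~\ref{secc} uses none of these tools. By compactness, it is
enough to find a polynomial that takes the value $W$ at $\La$ and is contractive
at one other given point $y$ of $\gdel$. This is a question about the distance
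from a matrix to a subspace of matrices. Duality bounds that distance by
$\| p_0(x) \|$, where $x$ is a compression of $y \oplus \dots \oplus y$, and $x$
turns out to lie in $\Vl \cap \gdel$.

Computing the distance to an ideal by duality and compression is an idea of
Sarason \cite{sar67}. It was developed by Cole, Lewis and Wermer \cite{clw92},
McCullough \cite{mcc96}, and Davidson and Pitts \cite{dp98}, among others. The
closest antecedent known to us is the distance formula of Davidson and Hamilton
\cite[Section~3]{dh11} for dual algebras whose weak-$*$ continuous functionals
factor as vector functionals. The estimate in Lemma~\ref{lemc2} is a
finite-dimensional form of their argument. Passing from finite subsets to a whole
domain by compactness is also a familiar device \cite{ambook,mp10}. What we add is
the observation that these two ideas suffice for Theorem~\ref{thmpick}, provided
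the duality is applied to the matrix algebra $\m_y$ instead of
$H^\infty(\gdel)$. There the factorization is just the polar decomposition, and
the compression is itself a point of the domain.

The same lemmas give the extension theorem of \cite{ampick}. For
$\ga \subseteq \pd$, put
\begin{equation}
\label{eqa1}
\gv = \{ x \in \md : q(x) = 0 \text{ for all } q \in \ga \} .
\end{equation}
A function $f$ on $\gv \cap \gdel$ is called free holomorphic if each point of
$\gv \cap \gdel$ lies in some $G_\gamma \subseteq \gdel$ that carries a free
holomorphic function equal to $f$ on $\gv \cap G_\gamma$.

\begin{theorem}[Agler and McCarthy {\cite[Thm.~1.5]{ampick}}]
\label{thmext}
If $\gv \cap \gdel$ is non-empty, then every bounded free holomorphic function
$f$ on $\gv \cap \gdel$ has an extension $\phi \in H^\infty(\gdel)$ with
\[
\| \phi \|_{H^\infty(\gdel)} = \sup_{x \in \gv \cap \gdel} \| f(x) \| .
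\]
\end{theorem}

Section~\ref{secd} contains its proof. Section~\ref{sece} shows that
Theorem~\ref{thmpick} holds on many sets besides $\gdel$. Our argument is an
existence proof. It does not produce the transfer function formula for a
solution, which is a by-product of the proof in \cite{ampick} and is used there
to parametrize all solutions.

\section{Background material}
\label{secb}

Two standard facts from linear algebra are needed, and we include their proofs.
A $d$-tuple of operators on a non-zero finite-dimensional Hilbert space will be
regarded as a point of $\md$ by choosing an orthonormal basis. Membership in
$\gdel$ or $\Vl$ is unaffected by the choice.

The first fact is the easy half of Sarason's lemma on semi-invariant subspaces
\cite{sar65}.

\begin{lemma}
\label{lemb1}
Let $Y = (Y^1, \dots, Y^d) \in \gdel$, and let $\cN \subsetneq \cM$ be subspaces
invariant under every $Y^r$. Let $P$ be the orthogonal projection onto
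$\cH = \cM \ominus \cN$, and define the compression $x$ by $x^r = P Y^r |_{\cH}$.
Then $x \in \gdel$, and
\begin{equation}
\label{eqb1}
p(x) P v = P\, p(Y) v \qquad \text{for all } p \in \pd,\ v \in \cM .
\end{equation}
\end{lemma}

\begin{proof}
For $v \in \cM$ we have $v - Pv \in \cN$, so $P Y^r (v - Pv) = 0$, that is,
$x^r P v = P Y^r v$. Since $\cM$ is invariant, this identity can be iterated, and
\eqref{eqb1} follows. Taking $v \in \cH$ shows that each entry of $\delta(x)$ is
the compression to $\cH$ of the corresponding entry of $\delta(Y)$. Hence
$\| \delta(x) \| \leq \| \delta(Y) \| < 1$.
\end{proof}

Make $\m_m$ a Hilbert space with the inner product $\ip{a}{b} = \tr(b^* a)$ and
norm $\| \cdot \|_2$. Let $L_a$ be left multiplication by $a$ on this space. In
the basis of matrix units, listed column by column, $L_a$ is the direct sum of $m$
copies of $a$. So if $y \in \gdel \cap \m_m^d$, the tuple
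$L_y = (L_{y^1}, \dots, L_{y^d})$ also lies in $\gdel$, and $p(L_y) = L_{p(y)}$
for all $p \in \pd$.

The second fact is trace duality. Distances are measured in the operator norm.

\begin{lemma}
\label{lemb2}
Let $\cJ$ be a subspace of $\m_m$, and let $a \in \m_m \setminus \cJ$. There are
$\xi, \eta \in \m_m$ with $\| \xi \|_2 = \| \eta \|_2 = 1$ such that
\[
\ip{a \xi}{\eta} = \dist(a, \cJ)
\qquad \text{and} \qquad
\ip{b \xi}{\eta} = 0 \ \text{ for all } b \in \cJ .
\]
\end{lemma}

\begin{proof}
Some linear functional of norm one on $\m_m$ annihilates $\cJ$ and takes the value
$\dist(a,\cJ)$ at $a$. It has the form $b \mapsto \tr(bT)$, where $\tr |T| = 1$.
Write $T = U|T|$ with $U$ unitary, and set $\xi = U |T|^{1/2}$ and
$\eta = |T|^{1/2}$. These are unit vectors, and $\ip{b\xi}{\eta} = \tr(bT)$ for
every $b \in \m_m$.
\end{proof}

\section{Proof of Theorem~\ref{thmpick}}
\label{secc}

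Throughout, $S$ denotes a non-empty finite set of points, and $\bigoplus S$ is
their direct sum in some order.

The first lemma is all that necessity requires. It is known, and its proof
combines two standard devices: nc-functions respect intertwiners \cite{kvv14}, and
a matrix algebra is determined by the invariant subspaces of its ampliations
(compare \cite{sss18}).

\begin{lemma}
\label{lemc1}
If $\phi$ is free holomorphic on $\gdel$ and $S \subseteq \gdel$, then $\phi$
agrees on $S$ with a free polynomial.
\end{lemma}

\begin{proof}
Let $y = \bigoplus S \in \m_m^d$, and choose $G_\gamma$ containing $y$ on which
$\phi$ is an nc-function. Then $\phi(y) = \bigoplus_{x \in S} \phi(x)$, so it is
enough to show that $\phi(y) \in \m_y$.

The subspace $\m_y$ of $\m_m$ is invariant under $L_y$. Let $z$ be the restriction
of $L_y$ to it. By Lemma~\ref{lemb1} with $\cN = \{0\}$, we have
$z \in G_\gamma$. The inclusion $\iota : \m_y \to \m_m$ satisfies
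$L_y \iota = \iota z$, which says that the invertible matrix
\[
s = \begin{pmatrix} 1 & \iota \\ 0 & 1 \end{pmatrix}
\]
commutes with $L_y \oplus z$. By Definition~\ref{defa1}, $s$ commutes with
$\phi(L_y \oplus z) = L_{\phi(y)} \oplus \phi(z)$, so
$L_{\phi(y)} \iota = \iota \phi(z)$. Thus $L_{\phi(y)}$ maps $\m_y$ into itself.
As $\m_y$ contains the identity matrix, it contains $\phi(y)$.
\end{proof}

The second lemma solves the Pick problem on finite subsets of $\gdel$.

\begin{lemma}
\label{lemc2}
Suppose that $p_0 \in \pd$ and $\| p_0(x) \| \leq 1$ for all
$x \in \Vl \cap \gdel$. For each $S \subseteq \gdel$ there is $p \in \pd$ such
that $p(\La) = p_0(\La)$ and $\| p \| \leq 1$ on $S$.
\end{lemma}

\begin{proof}
Let $y = \bigoplus S$, and put
\[
\cJ = \{ q(y) : q \in \Il \}, \qquad \rho = \dist(p_0(y), \cJ) .
\]
The distance is attained at some $q(y)$ with $q \in \Il$. If $\rho \leq 1$, then
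$p = p_0 - q$ has the required properties. So we assume $\rho > 0$ and prove that
$\rho \leq 1$.

Take $\xi$ and $\eta$ from Lemma~\ref{lemb2} with $a = p_0(y)$, and let
\[
\cM = \{ g(y) \xi : g \in \pd \}, \qquad \cN = \{ q(y) \xi : q \in \Il \} .
\]
Both subspaces are invariant under $L_y$, because $\Il$ is a left ideal. They are
distinct, because $\eta$ is orthogonal to $\cN$ but not to $p_0(y) \xi$. Let
$x \in \gdel$ be the compression of $L_y$ to $\cH = \cM \ominus \cN$, and let $P$
be the projection onto $\cH$, as in Lemma~\ref{lemb1}.

Since $\Il$ is also a right ideal, every $q \in \Il$ satisfies
$q(y) \cM \subseteq \cN$. By \eqref{eqb1}, $q(x) = 0$. Hence
$x \in \Vl \cap \gdel$, and so $\| p_0(x) \| \leq 1$.

Finally, $p_0(y) \xi$ and $P p_0(y) \xi$ differ by an element of $\cN$, which is
orthogonal to $\eta$. Applying \eqref{eqb1} with $v = \xi$ gives
\[
\rho = \ip{p_0(y) \xi}{\eta} = \ip{P p_0(y) \xi}{\eta}
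= \ip{p_0(x) P \xi}{\eta} \leq \| p_0(x) \| \leq 1 . \qedhere
\]
\end{proof}

The third lemma passes from finite subsets to all of $\gdel$.

\begin{lemma}
\label{lemc3}
Let $f$ be a graded function on a set $E \subseteq \gdel$. Suppose that for each
$S \subseteq \gdel$ there is $p \in \pd$ with $\| p \| \leq 1$ on $S$ and $p = f$
on $S \cap E$. Then $f$ extends to a function in $H_1^\infty(\gdel)$.
\end{lemma}

\begin{proof}
Let $\cB$ be the set of all graded functions on $\gdel$ whose values are
contractions. It is a product of closed unit balls of matrix algebras, so it is
compact in the topology of pointwise convergence. Let $K_S$ consist of the members
of $\cB$ that agree with some free polynomial on $S$ and with $f$ on $S \cap E$.

The set $K_S$ is closed, since the restrictions of free polynomials to $S$ form a
linear subspace of a finite-dimensional space. It is non-empty, since it contains
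the function equal to $p$ on $S$ and to zero elsewhere. As
$K_{S \cup S'} \subseteq K_S \cap K_{S'}$, compactness yields a function $\phi$
that lies in every $K_S$. This function extends $f$ and is bounded by $1$. Each
identity in Definition~\ref{defa1} involves at most three points, and on these
points $\phi$ agrees with a polynomial. So $\phi$ is an nc-function on $\gdel$,
and therefore $\phi \in H_1^\infty(\gdel)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpick}]
(Necessity). Let $\phi$ be a solution. Lemma~\ref{lemc1} with $S = \{ \La \}$
gives (i). For $x \in \Vl \cap \gdel$, the same lemma gives a polynomial $p$ that
agrees with $\phi$ at both $\La$ and $x$. Then $p - p_0 \in \Il$, so
$p_0(x) = p(x) = \phi(x)$, and (ii) follows.

(Sufficiency). By Lemma~\ref{lemc2}, the hypothesis of Lemma~\ref{lemc3} holds
with $E = \{ \La \}$ and $f(\La) = W$.
\end{proof}

\begin{remark}
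In the proof of Lemma~\ref{lemc2}, the map $g(\La) \mapsto P g(y) \xi$ is a
well-defined linear surjection from $\Ml$ onto $\cH$. So (ii) needs to be checked
only on tuples of size at most $\dim \Ml \leq n^2$. This bound is also implicit in
\cite{ampick}.
\end{remark}

\section{Extending functions from varieties}
\label{secd}

\begin{proof}[Proof of Theorem~\ref{thmext}]
Let $E = \gv \cap \gdel$. The case $f = 0$ is trivial, so we may scale $f$ to have
supremum norm $1$.

We first check that $f$ agrees with a polynomial on each non-empty finite set
$F \subseteq E$. The point $\bigoplus F$ belongs to $E$, so it lies in some
$G_\gamma$ carrying a free holomorphic function $\psi$ equal to $f$ on
$\gv \cap G_\gamma$. Then $F \subseteq G_\gamma$, and Lemma~\ref{lemc1} applies to
$\psi$.

Now let $S \subseteq \gdel$ be finite. After adding a point to $S$ if necessary,
the set $F = S \cap E$ is non-empty. Put $\La = \bigoplus F$, and choose
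$p_0 \in \pd$ equal to $f$ on $F$. Suppose $x \in \Vl \cap \gdel$. Since
$\ga \subseteq \Il$, we have $x \in E$, so some polynomial $p_1$ equals $f$ on
$F \cup \{ x \}$. Then $p_1 - p_0 \in \Il$, and hence
\[
\| p_0(x) \| = \| p_1(x) \| = \| f(x) \| \leq 1 .
\]
Lemma~\ref{lemc2} now provides $p \in \pd$ with $\| p \| \leq 1$ on $S$ and
$p(\La) = p_0(\La)$. The last equation says that $p = f$ on $S \cap E$. By
Lemma~\ref{lemc3}, $f$ has an extension in $H_1^\infty(\gdel)$, and the norm of
this extension is necessarily $1$.
\end{proof}

\section{Examples}
\label{sece}

\begin{example}
\label{exe1}
The proof of Theorem~\ref{thmpick} used the polynomial $\delta$ only through two
closure properties of $\gdel$. Let $\Omega \subseteq \md$ be any set that is closed
under direct sums and under the compressions of Lemma~\ref{lemb1}, written in any
orthonormal basis. Replace both $\gdel$ and $G_\gamma$ by $\Omega$ in
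Section~\ref{secc}. The same proof then shows that, for $\La \in \Omega$, there is
an nc-function $\phi$ on $\Omega$ with $\phi(\La) = W$ and $\| \phi \| \leq 1$ if
and only if $W = p_0(\La)$ for some $p_0 \in \pd$ that is contractive on
$\Vl \cap \Omega$.

This covers every matrix convex set, every set of the form
$\{ x : \| \delta(x) \| \leq 1 \}$, and arbitrary intersections of these with basic
free open sets. The set $\Omega$ need not be open, and in this generality we make
no claim about the continuity of $\phi$.
\end{example}

\begin{example}
In Example~\ref{exe1}, it is not enough for $\Omega$ to be closed under direct
sums and restrictions to invariant subspaces. Take $d = 1$ and
\[
y = \begin{pmatrix} 1 & 0 & -1 \\ 0 & -1 & 1 \\ 0 & 0 & 0 \end{pmatrix},
\qquad
\La = W = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}.
\]
The vectors $e_1$, $e_2$ and $e_1 + e_2 + e_3$ are eigenvectors of $y$, with
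eigenvalues $1$, $-1$ and $0$. Let $\Omega$ consist of the restrictions of the
matrices $Y = y \oplus \dots \oplus y$ to their non-zero invariant subspaces,
written in any orthonormal basis. Then $y, \La \in \Omega$.

A point of $\Vl \cap \Omega$ has square $1$, so it is the restriction of some $Y$
to a subspace of $\ker(Y^2 - 1)$. On that kernel $Y$ acts as
$\La \oplus \dots \oplus \La$. Therefore $p_0(x) = x$ is contractive on
$\Vl \cap \Omega$.

Now let $\phi$ be an nc-function on $\Omega$ with $\phi(\La) = W$. The proof of
Lemma~\ref{lemc1} uses only direct sums and restrictions, so $\phi$ agrees with a
polynomial $p$ on $\{ \La, y \}$. Then $p(\pm 1) = \pm 1$, and with $c = p(0)$ we
get
\[
\phi(y) e_3 = (c-1) e_1 + (c+1) e_2 + c\, e_3 .
\]
The squared length of this vector is $2 + 3|c|^2$. Hence
$\| \phi(y) \| \geq \sqrt{2}$, and the Pick problem has no solution.
\end{example}

\end{document}
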